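\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\coA}{\mathcal{A}'}
\newcommand{\PL}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Discriminant coamoebas in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilsson and Passare described the coamoeba of a discriminant in two variables by means of a zonotope. We extend this description to any number of variables. The closed coamoeba of the principal $A$-determinant is exactly the part of the torus that the zonotope covers fewer times than the normalized volume of $A$, and it is a union of prisms over planar coamoebas. We also prove that all discriminant coamoebas are polyhedral: each complement component is a cell of the shell.
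\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial $g(p)$ in $d$ variables. Through $p=e^w$ we also regard it as an exponential polynomial in $w=x+i\theta\in\C^d$. Its \emph{coamoeba} $\coA_g$ is the image of its zero set in $\T^d=(\R/2\pi\Z)^d$ under $\Arg p=\theta$. The terms of $g$ that belong to a face $\Gamma$ of the Newton polytope $\Delta_g$ form the \emph{truncation} $g_\Gamma$. The coamoebas of the truncations to edges make up a toric hyperplane arrangement $\mathcal{H}_g$, the \emph{shell}.

Johansson and Samuelsson Kalm \cite{JS} recovered the shell by averaging real translates of the Lelong current of $g$. They showed that it is the corner locus of a convex piecewise affine function $\varphi_g$, an analogue of the Ronkin function. Every complement component of $\overline{\coA_g}$ lies in a cell of the shell, that is, in a domain of linearity of $\varphi_g$. In general, however, a component is smaller than its cell, and the shell does not tell which cells contain one. We determine the coamoeba completely for the singular loci of $A$-hypergeometric functions.

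Let $A=\{\alpha_1,\dots,\alpha_N\}\subset\Z^n$ be such that the vectors $a_j:=(1,\alpha_j)$ generate $\Z^{n+1}$. Let $\Delta$ be its convex hull, and put $V:=n!\,\mathrm{Vol}(\Delta)$ and $d:=N-n-1\geq1$. Choose an $N\times d$ matrix $B$ whose columns are a basis of the lattice of relations among the $a_j$. Its rows $b_1,\dots,b_N$ generate $\Z^d$ and sum to zero. For $\tau\in\C^*$ and $b\in\Z^d$ let $\tau^b\in(\C^*)^d$ be the point whose coordinates are the powers of $\tau$ prescribed by $b$, and set
\[
f_c(z):=\sum_j c_je^{\alpha_j\cdot z},\qquad q(c):=\prod_j c_j^{b_j},\qquad c\in(\C^*)^N.
\]
We call $f_c$ \emph{degenerate} if its truncation to some face of $\Delta$, possibly $\Delta$ itself, has a singular zero. This depends only on $p=q(c)$. The degenerate $p$ form the zero set $\E$ of a Laurent polynomial $E$, the reduced \emph{principal $A$-determinant} \cite[Chapter~10]{GKZ}.

Consider the open zonotope
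\[
Z:=\Big\{\sum_j t_jb_j;\ |t_j|<\pi/2\Big\}\subset\R^d .
\]
For $\theta\in\T^d$ let $\nu(\theta)$ and $\bar\nu(\theta)$ be the number of points of $Z$ and of $\overline Z$, respectively, that lie over $\theta$. When $d=2$, Nilsson and Passare \cite{NP} proved that the coamoeba of the discriminant is an explicit polygonal chain which, together with $Z$, covers $\T^2$ exactly $V$ times. Passare and Sottile \cite{PS} gave another proof and stressed the importance of an extension to higher dimensions. Nisse and Sottile \cite{NS2} studied the \emph{phase limit set}, which is the part of the closed coamoeba that comes from infinity. For $d=3$ they showed that its three-dimensional pieces are prisms over planar discriminant coamoebas. To our knowledge it has remained open, for $d\geq3$, whether the coamoeba itself is polyhedral.

\begin{theorem}\label{main}
For every $A$ we have $\nu\leq V$ on $\T^d$, and
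\[
\overline{\coA_E}=\{\theta\in\T^d;\ \nu(\theta)<V\}.
\]
Each complement component of $\overline{\coA_E}$ is a cell of the shell $\mathcal{H}_E$.
\end{theorem}

The inequality $\nu\leq V$, and the fact that equality keeps $\theta$ away from the coamoeba, can also be obtained from Mellin--Barnes integrals; see \cite{Beu,BFP,PS}. The new point is that the zonotope accounts for the entire complement. The case $d=1$ is studied in \cite{For}.

The covering identity of \cite{NP} extends as well. For $d\geq3$ the generic fibers of $\Arg$ on $\E$ are no longer finite, and counting is replaced by integration against the Euler characteristic with compact supports. For $p=q(c)$, let $v(p)$ be $(-1)^n$ times the Euler characteristic of $\{f_c\neq0\}\subset\C^n/(2\pi i\Z)^n$. The function $V-v$ is positive on $\E$ and vanishes elsewhere.

\begin{theorem}\label{index}
For every $\theta\in\T^d$,
\[
\bar\nu(\theta)+(-1)^d\int_{\Arg^{-1}(\theta)}(V-v)\,d\chi_c=V .
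\]
\end{theorem}

The next result says that nothing new happens above dimension two. Let $A'\subset A$ have an $n$-dimensional convex hull, and define $d'$ and $E'$ for $A'$ using the lattice that $A'$ generates. Relations in $A'$ are relations in $A$, so there is a surjective homomorphism $\T^d\to\T^{d'}$. We call the preimage of $\overline{\coA_{E'}}$ the \emph{prism} of $A'$.

\begin{theorem}\label{prisms}
If $d\geq3$, then $\overline{\coA_E}$ equals the phase limit set of $E$. It is the union of the prisms of those $A'\subset A$ for which $d'=2$.
\end{theorem}

Finally we turn to the discriminant itself. Assume that no $b_j$ is zero. The closure $\nabla\subset\E$ of the set of $q(c)$ such that $f_c$ has a singular zero is parametrized by the Horn--Kapranov map \cite{Kap}
\[
\psi(\ell):=\prod_j(b_j\cdot\ell)^{b_j},\qquad \ell\in\C^d .
\]
When $\nabla$ is a hypersurface, its equation $D$ is the reduced \emph{$A$-discriminant}. One calls $A$ a \emph{Cayley configuration} if it lies on two parallel hyperplanes. Equivalently, some nonempty proper subfamily of the $b_j$ sums to zero.

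\begin{theorem}\label{disc}
Let $d\geq2$ and assume that $\nabla$ is a hypersurface.
\begin{itemize}
\item[(i)] Each complement component of $\overline{\coA_D}$ is a cell of the shell $\mathcal{H}_D$.
\item[(ii)] If $A$ is not a Cayley configuration, then $\overline{\coA_D}=\{\nu<V\}$. If in addition $d\geq3$, this set is the phase limit set of $D$.
\item[(iii)] If $d=3$, then $\overline{\coA_D}$ is the phase limit set of $D$, whether or not $A$ is a Cayley configuration.
\end{itemize}
\end{theorem}

The expectation that discriminant coamoebas are polyhedral and assembled from prisms comes from \cite{NP,PS,NS2}. One case is not fully settled here. For a Cayley configuration with $d\geq4$ we know $\overline{\coA_E}$ exactly, and we know that $\overline{\coA_D}$ is polyhedral, but we do not determine which cells are missing from $\overline{\coA_D}$.

The first three theorems come from computing the cohomology of one space in two ways. The space is the set of $\zeta\in(\C^*)^N$ with $\re\sum\zeta_j\geq0$ and $\Arg q(\zeta)=\theta$. Projecting it by $q$ shows the degenerate polynomials, and projecting it by $\Arg$ shows the zonotope.

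Section~\ref{sec:prel} collects the background that we need. The two computations are carried out in Section~\ref{sec:sheaf}, and Theorems~\ref{main}--\ref{prisms} are deduced in Section~\ref{sec:principal}. Section~\ref{sec:disc} treats the discriminant. In the last section we interpret the results in terms of hypergeometric functions.

\section{Truncations, degenerate polynomials, and the zonotope}\label{sec:prel}

The phase limit set $\PL_g\subset\T^d$ consists of all limits of $\im w_k$, where $g(w_k)=0$ and $|\re w_k|\to\infty$. It is closed, and $\overline{\coA_g}=\coA_g\cup\PL_g$. If $\dim\Delta_g=d$, then by \cite{Joh,NS1}
\begin{equation}\label{pls}
\PL_g=\bigcup_{\Gamma\neq\Delta_g}\overline{\coA_{g_\Gamma}} .
\end{equation}
The complement components of the closed coamoeba, lifted to $\R^d$, will be called \emph{holes}. They are convex and disjoint from the shell; see \cite{FJ}.

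Let $\theta_0$ be a boundary point of a hole $\Theta$, and choose zeros $x_k+i\theta_k$ of $g$ with $\theta_k\to\theta_0$. Divide $g(w+x_k)$ by the largest modulus of its coefficients. A subsequence of the resulting functions $g_k$ converges to a nonzero multiple $h$ of a real translate of a truncation of $g$. By Hurwitz' theorem,
\begin{equation}\label{limit}
h(i\theta_0)=0,\qquad h\neq0\ \text{ on }\ \R^d+i\Theta .
\end{equation}

\begin{lemma}\label{cell}
Suppose that the boundary of a hole $\Theta$ of $g$ lies in a locally finite union of hyperplanes with integer normals. Then $\Theta$ is a cell of $\mathcal{H}_g$.
\end{lemma}

\begin{proof}
It is enough to show that $\partial\Theta\subset\mathcal{H}_g$. The points $\theta_0$ near which $\Theta$ coincides with a half-space are dense in $\partial\Theta$. Take such a point, let $u\in\Z^d$ be the primitive normal there, and let $h$ be as in \eqref{limit}. On the zero set of $h$ the pluriharmonic function $u\cdot\im w$ has a local extremum at $i\theta_0$. Hence $u\cdot w$ is locally constant on it, and $h$ is divisible by $e^{u\cdot w}-e^{iu\cdot\theta_0}$. A generic linear form vanishing on $u$ is maximal on $\Delta_h$ along an edge parallel to $u$, and the truncation of $h$ to that edge is divisible by the same binomial. Since this is also an edge of $\Delta_g$, we get $\theta_0\in\mathcal{H}_g$.
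\end{proof}

The fibers of $q\colon(\C^*)^N\to(\C^*)^d$ are the cosets of the subtorus $\{(e^{a_j\cdot s})_j;\ s\in\C^{n+1}\}$. Let
\[
Y:=\Big\{\zeta\in(\C^*)^N;\ \sum_j\zeta_j=1\Big\},\qquad Y_p:=Y\cap q^{-1}(p).
\]
If $p=q(c)$, then $\zeta_j=c_je^{\alpha_j\cdot z}/f_c(z)$ identifies $Y_p$ with $\{f_c\neq0\}$. Thus $Y_p$ is a smooth closed subvariety of dimension $n$ in a torus, and $v(p)=(-1)^n\chi(Y_p)$. We use four known facts.

\begin{itemize}
\item[(A)] We have $v(p)=V$ if $p\notin\E$, and $v(p)<V$ if $p\in\E$. See \cite{ABB} together with \cite{Huh}, and also \cite{Est}. Indeed, by \cite{Huh}, $v(p)$ is the number of solutions of $\sum\zeta_ja_j=\beta$ in $q^{-1}(p)$ for generic $\beta$. This is the degree of a linear projection of a projective toric variety of degree $V$, and the center of projection meets the variety exactly when $p\in\E$.
\item[(B)] The map $q|_Y$ is a locally trivial fibration outside $\E$. This is because nondegenerate hypersurfaces cross the boundary of a suitable toric compactification normally \cite{Kho}. Like any algebraic map, $q|_Y$ is also locally trivial over each stratum of a finite algebraic stratification of $(\C^*)^d$; see \cite{Ver}.
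\item[(C)] Let $W$ be a smooth closed $n$-dimensional subvariety of a torus. Then $H^j_c(W,\LL)=0$ for $j\neq n$, for all $\LL$ in a nonempty Zariski open set of rank one local systems on the torus \cite{GL,LMW}.
\item[(D)] The polytope $\Delta_E$ has dimension $d$, and its faces correspond to the coherent subdivisions of $A$. Up to a monomial factor, the truncation of $E$ to a face is a product of positive powers of the principal determinants of the cells $A'\subset A$ of the subdivision \cite[Chapters~7 and~10]{GKZ}.
\end{itemize}

Facts (A)--(C) remain true if points of $A$ are repeated, or if $n=0$. In that case the faces are those of $\Delta$, and coefficients of equal exponents are added. Consequently Section~\ref{sec:sheaf} and Proposition~\ref{hartogs} hold in this generality. We need this only for Theorem~\ref{disc}~(iii).

Next, the cube $[-\pi/2,\pi/2]^N$ embeds in $\T^N$. Its slice
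\[
Q_\theta:=\Big\{t\in[-\pi/2,\pi/2]^N;\ \sum_j t_jb_j\equiv\theta\Big\}
\]
is a disjoint union of $\bar\nu(\theta)$ compact convex sets, one for each point of $\overline Z$ over $\theta$. The function $\nu$ is lower semicontinuous. The set where $\nu=\bar\nu$ is open and dense, and both functions are locally constant on it. If $\nu(\theta)<\bar\nu(\theta)$, then $\theta$ lies under a boundary point of $Z$. Moving a little into or out of $Z$, we see that
\begin{equation}\label{jump}
\text{such a }\theta\text{ is a limit both of points with }\nu>\nu(\theta)\text{ and of points with }\bar\nu<\bar\nu(\theta).
\end{equation}

The slice of the open cube has $\nu(\theta)$ components. Hence, if $\theta=\sum\phi_jb_j$, then $\nu(\theta)$ is the number of components of
\begin{equation}\label{lop}
\big\{y\in\T^n;\ \text{the numbers }e^{i(\phi_j+\alpha_j\cdot y)}\text{ lie in an open half-plane bounded by a line through }0\big\}.
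\end{equation}
This is the order map of Forsg{\aa}rd and Johansson \cite{FJ}. The set \eqref{lop} is the complement of their closed lopsided coamoeba.

\begin{example}\label{ex}
Let $A=\{0,1,2,3,4\}$, so that $d=3$ and $V=4$, and let $\phi=(0,3\pi/4,\pi/2,3\pi/4,0)$. For $y=0$ and $y=\pi$ the five numbers in \eqref{lop} lie on an arc of length $3\pi/4$. For $y=\pm(\pi/2-s)$ with small $s>0$ they lie on an arc of length $\pi-2s$. These four values of $y$ are separated by the points $\pi/4+k\pi/2$, where the first and last numbers are antipodal. Thus $\nu(\theta)\geq4$.
\hfill\qed
\end{example}

\section{The sheaf $\G$}\label{sec:sheaf}

Take a stratification as in (B), with connected strata, and pick one point $p$ in each stratum. Every rank one local system on a fiber of $q$ extends to $(\C^*)^N$. By (C) we can therefore fix a rank one local system $\LL$ on $(\C^*)^N$ that is nontrivial on the fibers of $q$ and satisfies $H^j_c(Y_p,\LL)=0$ for $j\neq n$ at the chosen points. By local triviality the same holds for every $p$. Set
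\[
\G:=R^nq_!(\LL|_Y).
\]
Then $Rq_!(\LL|_Y)=\G[-n]$. The sheaf $\G$ is algebraically constructible, it is locally constant outside $\E$, and
\begin{equation}\label{stalk}
\dim\G_p=v(p).
\end{equation}
Sheaves of this kind underlie the Euler integrals of \cite{GKZ90}. As in the Fourier--Sato transform \cite[Section~3.7]{KS}, we now replace the hyperplane $Y$ by a half-space,
\[
X:=\Big\{\zeta\in(\C^*)^N;\ \re\sum_j\zeta_j\geq0\Big\}.
\]

\begin{lemma}\label{half}
We have $Rq_!(\LL|_X)\cong\G[-n-1]$.
\end{lemma}

\begin{proof}
The map $(\zeta,\tau)\mapsto\tau\zeta$ identifies $Y\times\{\re\tau<0\}$ with the complement of $X$. It commutes with $q$, since $\sum b_j=0$. The half-plane is homeomorphic to $\R^2$, so $Rq_!$ of the restriction of $\LL$ to the complement of $X$ is $\G[-n-2]$. A nontrivial rank one local system on a torus has no cohomology, so $Rq_!\LL=0$. The lemma follows from the exact triangle of the closed subset $X$.
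\end{proof}

Put $M_\theta:=\Arg^{-1}(\theta)\cong\R^d$ and $X_\theta:=X\cap q^{-1}(M_\theta)$.

\begin{proposition}\label{fiber}
For every $\theta\in\T^d$ we have $H^j_c(M_\theta,\G)=0$ for $j\neq d$, and $\dim H^d_c(M_\theta,\G)=\bar\nu(\theta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{half} and base change, $H^j_c(M_\theta,\G)=H_c^{j+n+1}(X_\theta,\LL)$. Consider $\Arg\colon X_\theta\to\T^N$. Its fiber over a point $t$ with $\sum t_jb_j\equiv\theta$ is
\[
\Big\{r\in\R_{>0}^N;\ \sum_j r_j\cos t_j\geq0\Big\},
\]
and $\LL$ is trivial there. If $t\in Q_\theta$, this is the whole orthant. Otherwise some $\cos t_j$ is negative, and the fiber is either empty or homeomorphic to a closed half-space. In both of these cases its cohomology with compact supports vanishes. Hence restriction gives an isomorphism
\begin{equation}\label{restr}
H^*_c(X_\theta,\LL)\xrightarrow{\ \sim\ }H_c^*(\R^N_{>0}\times Q_\theta,\LL).
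\end{equation}
Since $Q_\theta$ consists of $\bar\nu(\theta)$ compact convex sets, the right hand side has dimension $\bar\nu(\theta)$ and is concentrated in degree $N=n+1+d$.
\end{proof}

We also need a version for tubes.

\begin{proposition}\label{tube}
Suppose that $\nu(\theta_0)=\bar\nu(\theta_0)=k$. Let $O$ be a sufficiently small open ball around $\theta_0$, and let $\Omega:=\Arg^{-1}(O)\cong\R^{2d}$. Then there is a morphism $\rho\colon\G|_\Omega\to\C^k_\Omega$ to the constant sheaf that induces isomorphisms on all the groups $H^j_c(\Omega,\cdot)$. It is surjective on $\Omega\setminus\E$.
\end{proposition}

\begin{proof}
Choose points $t^1,\dots,t^k$ in the open cube, one in each component of $Q_{\theta_0}$. Let $L\colon\R^d\to\R^N$ be a linear right inverse of $t\mapsto\sum t_jb_j$. If $O$ is small, then for each $\theta\in O$ the points $t^l+L(\theta-\theta_0)$ lie one in each component of $Q_\theta$. Let $\Sigma$ be the set of $\zeta$ whose argument is one of these points, for some $\theta\in O$. It is a closed subset of $X\cap q^{-1}(\Omega)$. It consists of $k$ contractible pieces, each a trivial $\R^{n+1}$-bundle over $\Omega$. So $Rq_!(\LL|_\Sigma)\cong\C^k_\Omega[-n-1]$, and by Lemma~\ref{half} restriction to $\Sigma$ defines a morphism $\rho$.

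By \eqref{restr}, $\rho$ induces an isomorphism on $H^*_c(M_\theta,\cdot)$ for every $\theta\in O$. Thus $R\Arg_!\rho$ is an isomorphism on $O$, and the first claim follows.

The manifold $\Omega\setminus\E$ is connected. On it the cokernel of $\rho$ is a locally constant quotient of a constant sheaf, so it is constant. Since $\E$ has real codimension two, $H_c^{2d}(\Omega,\cdot)=H^{2d}_c(\Omega\setminus\E,\cdot)$. This functor is right exact and does not vanish on a nonzero constant sheaf. Hence the cokernel is zero on $\Omega\setminus\E$.
\end{proof}

\section{The coamoeba of the principal determinant}\label{sec:principal}

\subsection{The zonotope}

\begin{proof}[Proof of Theorem~\ref{index}]
The restriction of $\G$ to $M_\theta\cong\R^d_{>0}$ is semialgebraically constructible. By Proposition~\ref{fiber} and \eqref{stalk},
\[
(-1)^d\,\bar\nu(\theta)=\chi_c(M_\theta,\G)=\int_{M_\theta}v\,d\chi_c .
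\]
Since $\chi_c(M_\theta)=(-1)^d$, this is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Outside $\E$ the sheaf $\G$ has rank $V$. The surjectivity in Proposition~\ref{tube} thus gives $\nu\leq V$ on the dense set where $\nu=\bar\nu$. By lower semicontinuity, $\nu\leq V$ everywhere.

Suppose that $\theta\notin\overline{\coA_E}$. By Theorem~\ref{index} and (A), $\bar\nu=V$ in a neighborhood of $\theta$. By \eqref{jump}, $\nu(\theta)=\bar\nu(\theta)=V$.

Conversely, suppose that $\nu(\theta)=V$. Since $\nu\leq V$, \eqref{jump} gives $\bar\nu(\theta)=V$, so Proposition~\ref{tube} applies at $\theta$ with $k=V$. We must show that $\E\cap\Omega$ is empty. Let $\mathcal K$, $\mathcal I$, and $\mathcal C$ be the kernel, image, and cokernel of $\rho$. Outside $\E$ the map $\rho$ is a surjection between local systems of equal rank. So $\mathcal K$ and $\mathcal C$ are supported on $\E\cap\Omega$, which has real dimension at most $2d-2$. On $\Omega$ we have exact sequences
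\begin{gather*}
H_c^{2d-1}(\G)\to H_c^{2d-1}(\mathcal I)\to H_c^{2d}(\mathcal K),\\
H_c^{2d-2}(\C^V_\Omega)\to H_c^{2d-2}(\mathcal C)\to H_c^{2d-1}(\mathcal I).
\end{gather*}
The two groups on the left vanish, by Proposition~\ref{tube} and because $\Omega\cong\R^{2d}$. The group $H_c^{2d}(\mathcal K)$ vanishes for dimension reasons. It follows that $H_c^{2d-2}(\mathcal C)=0$.

Let $\E^0$ be a smooth dense Zariski open subset of $\E$ on which $\G$ is locally constant. On each component of $\E^0\cap\Omega$ the sheaf $\mathcal C$ is a locally constant quotient of a constant sheaf, hence constant. It is nonzero, since $\dim\mathcal C_p\geq V-v(p)>0$ by (A). The set $\E\setminus\E^0$ has real dimension at most $2d-4$, so
\[
H_c^{2d-2}(\E^0\cap\Omega,\mathcal C)\cong H^{2d-2}_c(\Omega,\mathcal C)=0 .
\]
But a nonzero constant sheaf on a nonempty complex manifold of dimension $d-1$ has nonzero cohomology with compact supports in degree $2d-2$. Hence $\E^0\cap\Omega$ is empty, and so is $\E\cap\Omega$.

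Finally, $\nu$ is not locally constant at a boundary point of a hole. The boundary therefore lies in $\partial Z+2\pi\Z^d$, and Lemma~\ref{cell} shows that the hole is a cell of the shell.
\end{proof}

When $d=2$, no $b_j$ is zero, and $\theta$ is generic, the integral in Theorem~\ref{index} counts the points of the discriminant curve with argument $\theta$. This recovers the covering identity of \cite{NP}. For any $d$, the volume of $Z$ is $\pi^d\sum_I|\det B_I|$, where $B_I$ runs over the $d\times d$ submatrices of $B$. So the multiplicity $V-\nu$ of the coamoeba has mean value
\begin{equation}\label{mean}
V-2^{-d}\sum_{I}|\det B_I|
\end{equation}
on $\T^d$, which extends the area formula of \cite{NP}.

\subsection{Reduction to the plane}

Theorem~\ref{prisms} rests on an extension phenomenon of Hartogs type for the sheaf $\G$.

\begin{proposition}\label{hartogs}
Let $d\geq3$. If $\E\cap M_\theta$ is compact, then it is empty.
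\end{proposition}

\begin{proof}
Identify $M_\theta$ with $\R^d$. For large $R$ the set $U_R:=\{|x|>R\}$ is simply connected and misses $\E$, so $\G$ is constant of rank $V$ on it. In the exact sequence
\[
H^0(M_\theta,\G)\to\varinjlim_R H^0(U_R,\G)\to H^1_c(M_\theta,\G),
\]
the last group is zero by Proposition~\ref{fiber}. Hence there are sections $s_1,\dots,s_V$ of $\G$ on $M_\theta$ that are linearly independent near infinity. Since $M_\theta$ is closed, they extend to a connected open neighborhood $\mathcal N$ of $M_\theta$ in $(\C^*)^d$.

Let $p\in M_\theta$, and suppose that a linear combination $s$ of the $s_l$ has zero germ at $p$. Then $s$ vanishes on a nonempty open subset of $\mathcal N\setminus\E$. The set $\mathcal N\setminus\E$ is connected and $\G$ is locally constant on it, so $s$ vanishes on all of it. In particular $s=0$ on $U_R$, and the combination is trivial. Thus $v(p)=\dim\G_p\geq V$, and $p\notin\E$ by (A).
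\end{proof}

\begin{proof}[Proof of Theorem~\ref{prisms}]
If $\theta\notin\PL_E$, then $\E\cap M_\theta$ is compact, hence empty by Proposition~\ref{hartogs}. Therefore $\overline{\coA_E}=\PL_E$.

The proper faces of $\Delta_E$ correspond to the nontrivial coherent subdivisions of $A$, and the cells of these are proper subsets of $A$. Conversely, let $A'$ be a proper subset with $n$-dimensional convex hull. It is a cell of the subdivision given by the heights $0$ on $A'$ and $1$ on $A\setminus A'$. By (D) and \eqref{pls}, $\PL_E$ is thus the union of the prisms of all such $A'$. This last statement holds for every $d$.

We apply the same argument to each $A'$ with $d'\geq3$ and continue. We find that $\overline{\coA_E}$ is the union of the prisms with $d'\leq2$. A prism with $d'<2$ is contained in the prism of any larger subset with $n+3$ points, which completes the proof.
\end{proof}

\noindent\textbf{Example~\ref{ex}, continued.} By Theorem~\ref{main} we have $\nu(\theta)=4$, so the coamoeba of the quartic discriminant is not dense in $\T^3$. Its closure is the union of five prisms, one for each way of omitting a term of the quartic. The minors $|\det B_I|$ are the ten distances between points of $A$, and their sum is $20$. So the mean multiplicity \eqref{mean} is $3/2$.
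\hfill\qed

\section{Discriminants and their shells}\label{sec:disc}

In this section $d\geq2$, no $b_j$ is zero, and $\nabla$ is a hypersurface. Since $\sum b_j=0$, the map $\psi$ is homogeneous of degree zero, and
\[
\ell\cdot d\log\psi=\sum_j(b_j\cdot\ell)\,\frac{b_j\cdot d\ell}{b_j\cdot\ell}=0 .
\]
Hence every point of a dense open subset of $\nabla$ has the form $\psi(\ell)$, where $\ell$ is conormal to $\nabla$ in the coordinates $w$. This is Kapranov's observation \cite{Kap}. In particular the conormal direction is not constant, so $\nabla$ is not a coset of a subtorus.

\begin{lemma}\label{touch}
Let $g_k\to h\not\equiv0$ be entire functions converging locally uniformly, and let $h(w_0)=0$. Suppose that $h$ has no zeros with imaginary part in an open ball whose boundary passes through $\im w_0$ with normal $\xi$. Then, along a subsequence, there are regular points $w_k\to w_0$ of $g_k^{-1}(0)$ whose conormal lines converge to $\C\xi$.
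\end{lemma}

\begin{proof}
We may assume that $w_0=0$ and that the inward normal is the last coordinate vector. Write $w=(w',w_d)$, and let $m$ be the order of $h$ at $0$. As $\epsilon\to0^+$, the functions $\epsilon^{-m}h(\epsilon w)$ tend to a nonzero homogeneous polynomial. By Hurwitz' theorem it has no zeros with $\im w_d>0$. By homogeneity it has none with $w_d\neq0$, so it equals $Cw_d^m$. Hence there are $\epsilon_k\to0$ such that, along a subsequence, $\epsilon_k^{-m}g_k(\epsilon_kw)\to Cw_d^m$ locally uniformly.

For $|w'|<1$ and large $k$, this function of $w_d$ has $m$ zeros $u_1(w'),\dots,u_m(w')$ in the unit disc, and they tend to zero uniformly as $k\to\infty$. The function $\sum|u_l|^2$ is continuous and plurisubharmonic, and it also tends to zero uniformly. So the mass of its Laplacian on $\{|w'|\leq1/2\}$ tends to zero. Outside the branch locus the $u_l$ are locally holomorphic and the Laplacian is $4\sum|\partial u_l|^2$. We can therefore choose points outside the branch locus at which $\partial u_1\to0$. Scaling back gives the points $w_k$.
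\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc} \textup{(i)}]
Let $\Theta$ be a hole of $D$. The boundary points that are nearest to some interior point are dense in $\partial\Theta$. Let $\theta_0$ be one of them. It is touched by a ball contained in $\Theta$; let $\xi$ be the normal of the ball at $\theta_0$.

Apply Lemma~\ref{touch} to the real translates of $D$ that lead to \eqref{limit}. Real translations change neither arguments nor conormals. After moving the resulting points slightly, we obtain $\ell_k\in\C^d$ with
\[
\ell_k\to\xi,\qquad \Arg\psi(\ell_k)\to\theta_0 .
\]
The $b_j$ that are orthogonal to $\xi$ lie in a hyperplane spanned by rows of $B$. Let $u\in\Z^d$ be its primitive normal. Then
\[
u\cdot\Arg\psi(\ell_k)=\sum_{j:\ b_j\cdot\xi\neq0}(u\cdot b_j)\arg(b_j\cdot\ell_k),
\]
and each argument on the right tends to $0$ or $\pi$. Thus $u\cdot\theta_0\in\pi\Z$. There are only finitely many possible $u$, so $\partial\Theta$ lies in a locally finite union of hyperplanes with integer normals. Now apply Lemma~\ref{cell}.
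\end{proof}

It remains to compare $\nabla$ with the rest of $\E$. For $J\subset\{1,\dots,N\}$, let $T_J$ be the subtorus of all products $\prod_{j\in J}\tau_j^{b_j}$, and put $\psi_J(\ell):=\prod_{j\in J}(b_j\cdot\ell)^{b_j}$. We call $J$ \emph{good} if $\sum_{j\in J}b_j\neq0$ and $\psi_J$ has dense image in $T_J$.

Let $p\in\E$ be degenerate along the face $\Gamma$, and let $J:=\{j;\ \alpha_j\notin\Gamma\}$. Moving the singular zero to $z=0$, we can write $p=q(c)$ with $\sum_{j\notin J}c_ja_j=0$. So there is an $\ell\neq0$ such that
\begin{equation}\label{ell}
b_j\cdot\ell=c_j\ \text{ for } j\notin J,\qquad b_j\cdot\ell=0\ \text{ for }j\in J .
\end{equation}
If $J$ is empty, then $p=\psi(\ell)\in\nabla$. Degenerations along flats, like the one in the next proof, are studied in \cite{NS2}.

\begin{lemma}\label{attach}
If $J$ is good, then $\Arg p\in\PL_D$.
\end{lemma}

\begin{proof}
For generic $m\in\C^d$ we have, as $\epsilon\to0^+$,
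\[
\Arg\psi(\ell+\epsilon m)\to\Arg\prod_{j\notin J}c_j^{b_j}+\Arg\psi_J(m),
\qquad
\log|\psi(\ell+\epsilon m)|=(\log\epsilon)\sum_{j\in J}b_j+O(1).
\]
So the limit belongs to $\PL_D$. We can choose $m$ so that $\psi_J(m)$ is arbitrarily close to $\prod_{j\in J}c_j^{b_j}$, and $\PL_D$ is closed.
\end{proof}

The next lemma is a form of the known fact that dual defective configurations are Cayley configurations. We include the short proof.

\begin{lemma}\label{good}
If $A$ is not a Cayley configuration, then every nonempty proper subset $J$ is good.
\end{lemma}

\begin{proof}
By hypothesis no nonempty subfamily of $(b_j)_{j\in J}$ sums to zero. The derivative of $\log\psi_J$ is the symmetric matrix
\[
H(m)=\sum_{j\in J}\frac{b_jb_j^t}{b_j\cdot m}.
\]
Near a generic $m$ it has constant rank. The image of $H$ is the tangent space of the local image of $\log\psi_J$, so it is constant along a fiber. By symmetry, so is the kernel of $H$. The fibers are therefore locally affine subspaces, and $\psi_J(m+\tau e)$ is independent of $\tau$ for every $e\in\ker H(m)$.

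If $\psi_J$ does not have dense image in $T_J$, we can choose such an $e$ with $b_i\cdot e\neq0$ for some $i\in J$. Let $\tau_0$ be the zero of $b_i\cdot(m+\tau e)$. The vector of orders of $\psi_J(m+\tau e)$ at $\tau_0$ is the sum of the $b_j$, $j\in J$, for which $b_j\cdot(m+\tau_0e)=0$. This sum must vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc} \textup{(ii)}]
By Lemmas~\ref{attach} and~\ref{good}, every $p\in\E$ either lies on $\nabla$ or has its argument in $\PL_D$. Thus $\overline{\coA_E}=\overline{\coA_D}$, and Theorem~\ref{main} gives the first claim. If $\theta\notin\PL_D$, then $\E\cap M_\theta=\nabla\cap M_\theta$ is compact. For $d\geq3$ it is empty by Proposition~\ref{hartogs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc} \textup{(iii)}]
If the $b_j$ on some line through the origin sum to zero, they contribute a constant factor to $\psi$. Deleting them only translates $\nabla$. The remaining vectors still span $\R^3$, since $\nabla$ is not a coset of a subtorus. Replacing $\Z^3$ by the lattice they generate changes $\nabla$ by an isogeny. Both operations respect coamoebas and phase limit sets. We may thus assume that on each line that contains some $b_j$, these vectors have a nonzero sum. The new matrix $B$ comes from a configuration that may have repeated points, which is allowed in Proposition~\ref{hartogs}.

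Let $p\in\E\setminus\nabla$, and take $J$ and $\ell$ as in \eqref{ell}. Then $J$ indexes all the $b_j$ that lie on some line or in some plane, and they span it. In the case of a line $J$ is good, so $\Arg p\in\PL_D$. In the case of a plane $\ell$ is a complex multiple of the primitive normal $u$ of the plane. Then $u\cdot\Arg p\in\pi\Z$, because $\sum_ju\cdot b_j=0$.

Now let $\theta\notin\PL_D$, and suppose that $u\cdot\theta\notin\pi\Z$ for each of the finitely many normals $u$. Then $\E\cap M_\theta=\nabla\cap M_\theta$ is compact, hence empty. No function $u\cdot\im w$ is constant on an open subset of $\nabla$. So the points of $\nabla$ with $u\cdot\im w\notin\pi\Z$ for all these $u$ are dense in $\nabla$, and we have just seen that their arguments lie in $\PL_D$. Since $\PL_D$ is closed, $\coA_D\subset\PL_D$.
\end{proof}

\section{Hypergeometric interpretations}

Let $\gamma_1,\dots,\gamma_N>0$ be generic. The Mellin--Barnes integral
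\[
\int_{i\R^d}\prod_j\Gamma(\gamma_j-b_j\cdot s)\,e^{s\cdot w}\,ds
\]
converges for $\im w\in Z$. The $\nu(\theta)$ points of $Z$ over $\theta$ give linearly independent solutions of the reduced $A$-hypergeometric system, which has rank $V$; see \cite{Beu}. Beukers' method for computing monodromy assumes that these solutions form a basis for some $\theta$. Theorem~\ref{main} identifies the only obstruction.

\begin{corollary}\label{cor}
Let $\phi\in\T^N$ and $\theta=\sum\phi_jb_j$. The following are equivalent.
\begin{itemize}
\item[(i)] Every $f_c$ with $\Arg c$ in some neighborhood of $\phi$ is nondegenerate.
\item[(ii)] The complement \eqref{lop} of the closed lopsided coamoeba has $V$ components.
\item[(iii)] The Mellin--Barnes integrals over $\theta$ form a basis of solutions.
\end{itemize}
If $d\geq3$, these conditions hold if and only if \textup{(i)} holds for every subset of $A$ with $n+3$ points and $n$-dimensional convex hull.
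\end{corollary}

\begin{proof}
Condition (i) says that $\theta\notin\overline{\coA_E}$. Conditions (ii) and (iii) both say that $\nu(\theta)=V$. The corollary thus follows from Theorems~\ref{main} and~\ref{prisms}.
\end{proof}

In particular, a Mellin--Barnes basis exists if and only if the coamoeba of the principal $A$-determinant is not dense. Moreover, the solutions of the hypergeometric system on any sector $\R^d+i\Theta$ over a hole of $E$ are all linear combinations of Mellin--Barnes integrals.

\begin{thebibliography}{99}

\bibitem{ABB} C.~Am\'endola, N.~Bliss, I.~Burke, C.~R.~Gibbons, M.~Helmer, S.~Ho\c{s}ten, E.~D.~Nash, J.~I.~Rodriguez, D.~Smolkin, \emph{The maximum likelihood degree of toric varieties}, J. Symbolic Comput. 92 (2019), 222--242.

\bibitem{BFP} C.~Berkesch, J.~Forsg{\aa}rd, M.~Passare, \emph{Euler--Mellin integrals and $A$-hypergeometric functions}, Michigan Math. J. 63 (2014), 101--123.

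\bibitem{Beu} F.~Beukers, \emph{Monodromy of $A$-hypergeometric functions}, J. Reine Angew. Math. 718 (2016), 183--206.

\bibitem{Est} A.~Esterov, \emph{The discriminant of a system of equations}, Adv. Math. 245 (2013), 534--572.

\bibitem{For} J.~Forsg{\aa}rd, \emph{Coamoebas of polynomials supported on circuits}, arXiv:1601.05468.

\bibitem{FJ} J.~Forsg{\aa}rd, P.~Johansson, \emph{On the order map for hypersurface coamoebas}, Ark. Mat. 53 (2015), 79--104.

\bibitem{GL} O.~Gabber, F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.

\bibitem{GKZ90} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. 84 (1990), 255--271.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

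\bibitem{Huh} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

\bibitem{Joh} P.~Johansson, \emph{The argument cycle and the coamoeba}, Complex Var. Elliptic Equ. 58 (2013), 373--384.

\bibitem{JS} P.~Johansson, H.~Samuelsson Kalm, \emph{A Ronkin type function for coamoebas}, arXiv:1412.1585.

\bibitem{Kap} M.~M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Kho} A.~G.~Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem{LMW} Y.~Liu, L.~Maxim, B.~Wang, \emph{Generic vanishing for semi-abelian varieties and integral Alexander modules}, Math. Z. 293 (2019), 629--645.

\bibitem{NP} L.~Nilsson, M.~Passare, \emph{Discriminant coamoebas in dimension two}, J. Commut. Algebra 2 (2010), 447--471.

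\bibitem{NS1} M.~Nisse, F.~Sottile, \emph{The phase limit set of a variety}, Algebra Number Theory 7 (2013), 339--352.

\bibitem{NS2} M.~Nisse, F.~Sottile, \emph{Phase limit sets of linear spaces and discriminants}, arXiv:2411.19018.

\bibitem{PS} M.~Passare, F.~Sottile, \emph{Discriminant coamoebas through homology}, J. Commut. Algebra 5 (2013), 413--440.

\bibitem{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\end{thebibliography}

\end{document}
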